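\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sn}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Non-local approximation of Sobolev norms and total variation for vector-valued maps: the gap closes in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For scalar functions, the non-local and non-convex functionals of Bourgain, Brezis and Nguyen Gamma-converge to a multiple of their pointwise limit. In the model case this multiple is less than one and independent of the dimension.

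We identify the Gamma-limit for vector-valued maps, for every $p\geq1$, and we show that it behaves differently. Its ratio to the pointwise limit depends on the gradient. On rank-one matrices the ratio is the scalar constant. On matrices with no dominant singular value it tends to one as the dimension grows, and for regular interaction laws it is \emph{exactly} one from some finite dimension on. For the model law, the oscillations of the number of lattice points in balls keep a gap open at conformal matrices of rank up to four.

The main tool is a dimension-free estimate for the divergence of a periodic vector field, obtained from an obstacle problem.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 49J45, 46E35, 26B30, 11P21.

\noindent{\bf Key words:} Gamma-convergence, non-local functional, vector-valued maps, cell problem, dimension-free estimates, lattice points.
\end{abstract}

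\section{Introduction}

Fix real numbers $p\geq1$ and $\delta>0$, and positive integers $d$ and $m$. Given an open set $\Omega\subseteq\re^d$ and a measurable map $u:\Omega\to\re^m$, let
\begin{equation}
\Lambda_\delta(u,\Omega):=\iint_{\Omega^2}\varphi\left(\frac{|u(y)-u(x)|}{\delta}\right)\frac{\delta^p}{|y-x|^{d+p}}\,dx\,dy.
\label{defn:L}
\end{equation}
The \emph{interaction law} $\varphi:[0,+\infty)\to[0,+\infty)$ is always assumed to be \emph{admissible}. This means that it is nondecreasing, bounded, lower semicontinuous and not identically zero, that it has finitely many discontinuities, and that $\varphi(t)\leq at^{p+1}$ for some $a$. The model case is the \emph{threshold law} $\varphi=\one_{(1,+\infty)}$. We call an admissible law \emph{regular} if it is of class $C^2$, vanishes near the origin, and is constant near infinity.

If $u\in C^1_c(\re^d;\re^m)$, dominated convergence shows that $\Lambda_\delta(u,\re^d)\to\int f_0(\nabla u)\,dx$ as $\delta\to0^+$, where
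\[
f_0(A):=N\int_{\sn}|A\sigma|^p\,d\sigma,\qquad N:=\int_0^{+\infty}\frac{\varphi(t)}{t^{1+p}}\,dt.
\]
In the scalar case $m=1$, the following is known about the Gamma-limit.
\begin{itemize}
\item \emph{Existence.} The Gamma-limit is the pointwise limit multiplied by a \emph{shape factor} in $(0,1]$. This was proved by H.-M.~Nguyen \cite{Ng} for the threshold law, and by H.~Brezis and H.-M.~Nguyen \cite{BN1,BN2} in general. For related weak-type functionals see \cite{GP,LYYYZ}.

\item \emph{Optimal constant.} C.~Antonucci, M.~Gobbino, M.~Migliorini and N.~Picenni \cite{AGMP} showed that, in every dimension, the shape factor of the threshold law is
\[
C_p:=\int_1^2t^{-p}\,dt<1.
\]
The gap is produced by staircases with jumps of height $\delta$.

\item \emph{Dependence on the law.} Some special laws have shape factor one \cite{AGP}. Laws close to the threshold law have shape factor close to $C_p$, however smooth they are.
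\end{itemize}

The functionals (\ref{defn:L}) first appeared in a vector-valued problem, the estimate of the degree of maps between spheres \cite{BBN}. The segmentation and rearrangement arguments of \cite{AGMP} depend on the order of the real line, and to our knowledge the Gamma-limit has not been identified for $m\geq2$. Three questions arise.
\begin{itemize}
\item \emph{Question 1.} Does the Gamma-limit exist for vector-valued maps?
\item \emph{Question 2.} Is it still a multiple of the pointwise limit, with a factor independent of the dimension?
\item \emph{Question 3.} Is the gap between the two limits a feature of the functional, or of scalar functions?
\end{itemize}

The answers involve a cell problem. In this paper \emph{periodic} means invariant under some lattice of full rank, and $\av h$ is the mean of a periodic function $h$. We set $\Delta_zu(x):=u(x+z)-u(x)$. For matrices, $|A|$ is the Hilbert--Schmidt norm and $\|A\|$ is the operator norm.

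\begin{defn}
\em A \emph{cell map with slope} $A\in\re^{m\times d}$ is a map $u(x)=Ax+\psi(x)$, with $\psi$ bounded, Borel and periodic. Its energy is
\[
\E(u):=\int_{\sn}\E_\sigma(u)\,d\sigma,\qquad
\E_\sigma(u):=\int_0^{+\infty}\av{\varphi(|\Delta_{r\sigma}u|)}\frac{dr}{r^{1+p}}.
\]
We denote by $f(A)$ the infimum of $\E$ among cell maps with slope $A$.
\end{defn}

The choice $\psi=0$ shows that $f\leq f_0$. Our first result answers Question~1.

\begin{thm}[Gamma-convergence]\label{thm:gamma}
The function $f$ is continuous and positively $p$-homogeneous. As $\delta\to0^+$, the family $\Lambda_\delta(\cdot,\re^d)$ Gamma-converges in $L^p(\re^d;\re^m)$ to
\[
\Lambda_0(u):=\begin{cases}
\displaystyle\int f(\nabla u)\,dx&\text{if $p>1$ and $u\in W^{1,p}$,}\\[1.5ex]
\displaystyle\int f(\nabla u)\,dx+\int f\Big(\frac{dD^su}{d|D^su|}\Big)\,d|D^su|&\text{if $p=1$ and $u\in BV$,}\\[1.5ex]
+\infty&\text{otherwise.}
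\end{cases}
\]
\end{thm}

Given $\kappa\geq1$, we say that $A\in\re^{m\times d}$ is \emph{$\kappa$-balanced} if $\|A\|\leq\kappa|A|/\sqrt d$. Examples are the matrices whose $d$ singular values agree within a factor $\kappa$, and the orthogonal projections of rank at least $d/\kappa^2$. The following is the main result of the paper.

\begin{thm}[The gap closes in high dimension]\label{thm:main}
Let $p\geq1$ and $\kappa\geq1$.
\begin{enumerate}
\item[(1)] If $\varphi$ is regular, there exists $d_0=d_0(\varphi,p,\kappa)$ such that
\[
f(A)=f_0(A)
\]
for every $d\geq d_0$, every $m$, and every $\kappa$-balanced $A\in\re^{m\times d}$. Moreover, if $A\neq0$, the only minimizers of the cell problem are the affine maps.

\item[(2)] For every admissible law, in particular for the threshold law, $f(A)/f_0(A)\to1$ as $d\to+\infty$, uniformly with respect to $m$ and to the $\kappa$-balanced matrix $A\neq0$.
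\end{enumerate}
\end{thm}

The last result describes what happens at low rank.

\begin{thm}[Threshold law]\label{thm:thr}
Let $\varphi$ be the threshold law, and let $A\neq0$.
\begin{enumerate}
\item[(1)] We have $f(A)\geq C_pf_0(A)$, with equality if $A$ has rank one.
\item[(2)] If $p>1$ and $A$ has rank at least two, then $f(A)>C_pf_0(A)$.
\item[(3)] If $A^TA$ is a multiple of an orthogonal projection of rank at most four, then $f(A)<f_0(A)$.
\end{enumerate}
\end{thm}

Thus the answer to Question~2 is negative, and when $p>1$ this is already so for $d=m=2$. As for Question~3, take a regular law with $\one_{(1+h,+\infty)}\leq\varphi\leq\one_{(1,+\infty)}$ and $h$ small. In every dimension, staircases lower its energy on rank-one matrices by a factor at most $C_p(1+h)^p<1$. In high dimension, no oscillation of any shape or size lowers it on balanced matrices.

Two points are left open. We do not know whether the exact equality of Theorem~\ref{thm:main}(1) holds for the threshold law itself, and we do not prove Theorem~\ref{thm:thr}(2) for $p=1$.

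The idea behind Theorem~\ref{thm:main} is the following. An increment of the perturbation $\psi$ has a longitudinal part, parallel to the increment of $Ax$, and a transversal part. The transversal part can only increase the energy. The longitudinal part can decrease it, as in the scalar case. In high dimension, however, the longitudinal part is essentially $d^{-1}\dv(A^T\psi)$, and Plancherel's identity makes it much smaller than the whole increment.

The difficulty is that the energy controls large increments only in $L^p$, and for $p=1$ no Calder\'on--Zygmund inequality is available. We therefore discard a set of small measure, selected by an obstacle problem, and we exploit the boundedness of $\varphi$ on that set.

Some ingredients come from earlier work. The use of an obstacle problem in place of the Calder\'on--Zygmund decomposition, in order to avoid dimensional constants, is an idea of Ouyang, Spector and Stockdale \cite{OSS}, who applied it to the Riesz transforms. The ramp law of Lemma~\ref{lemma:dyadic} was singled out in \cite{AGP}, and dyadic arguments for such functionals appear in \cite{GP} (see also \cite{DYYZ,Pic} for recent related estimates). The liminf inequality uses the blow-up method of \cite{FM}.

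Section~\ref{sec:tools} contains two estimates for periodic functions. We prove Theorem~\ref{thm:main} in Section~\ref{sec:high}, Theorem~\ref{thm:thr} in Section~\ref{sec:thr}, and Theorem~\ref{thm:gamma} in Section~\ref{sec:gamma}.

\section{Two estimates for periodic functions}\label{sec:tools}

\subsection{A dyadic inequality}

Let us set
\[
\varrho(t):=\min\{(t-1)_+,1\},\qquad g(t):=\sum_{j\geq1}2^{jp}\varrho(2^{-j}t).
\]
The function $g$ vanishes on $(-\infty,2]$, and it is affine with slope $2^{j(p-1)}$ on $[2^j,2^{j+1}]$. Hence it is convex and nondecreasing, and
\begin{equation}
g(2t)=2^p\big(g(t)+\varrho(t)\big),\qquad g(t)\geq(t-2)_+,\qquad g(t)\geq c_p(t-2)_+^p
\label{g}
\end{equation}
for some $c_p>0$.

\begin{lemma}[Dyadic inequality]\label{lemma:dyadic}
Let $u$ be a cell map with slope $A$, and let $\sigma\in\sn$. Let $a_r$ denote either $|\Delta_{r\sigma}u|$, or $\Delta_{r\sigma}u\cdot e$ for a fixed unit vector $e$. Then
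\begin{equation}
\int_R^{2R}\av{g(a_r)}\frac{dr}{r^{1+p}}\leq\int_0^R\av{\varrho(a_r)}\frac{dr}{r^{1+p}}\qquad\forall R>0.
\label{dyadic}
\end{equation}
In particular, if $A\sigma\neq0$ and $e=A\sigma/|A\sigma|$, then
\begin{equation}
\int_0^{+\infty}\av{\varrho(\Delta_{r\sigma}u\cdot e)}\frac{dr}{r^{1+p}}\geq\frac{C_p}{p}|A\sigma|^p.
\label{ramp}
\end{equation}
\end{lemma}

\step{Proof}
We have $a_{2r}(x)\leq a_r(x)+a_r(x+r\sigma)$. By convexity and (\ref{g}),
\[
\av{g(a_{2r})}\leq\av{g(2a_r)}=2^p\av{g(a_r)+\varrho(a_r)}.
\]
We multiply by $2^{-p}r^{-1-p}$ and integrate over $(0,R)$. This gives (\ref{dyadic}) after cancelling $\int_0^R\av{g(a_r)}r^{-1-p}dr$. That integral is finite whenever the right-hand side of (\ref{dyadic}) is, because $a_r$ is bounded for $r\leq R$, and $g$ is at most a multiple of $\varrho$ on bounded sets.

Now let $a_r=\Delta_{r\sigma}u\cdot e$ with $e=A\sigma/|A\sigma|$. By Jensen's inequality, the left-hand side of (\ref{dyadic}) is at least its value for the affine map $Ax$. For that map (\ref{dyadic}) is an equality. Letting $R\to+\infty$ we obtain (\ref{ramp}), since $\int_0^{+\infty}\varrho(t)t^{-1-p}dt=C_p/p$.\qed

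\subsection{A dimension-free estimate for the divergence}

The function $\Phi(t):=\sqrt{1+t^2}-1$ is even, convex, and comparable to $\min\{t^2,|t|\}$. It satisfies
\begin{equation}
\Phi(ct)\leq\max\{c,c^2\}\Phi(t)\quad(c\geq0),\qquad\Phi(s+t)\leq2\Phi(s)+2\Phi(t).
\label{Phi}
\end{equation}

\begin{defn}
\em The \emph{defect} of a periodic function $\alpha:\re^d\to\re$ is
\[
\D(\alpha):=\inf\big\{\av{\Phi(\beta)}+\av{\one_{\{\alpha\neq\beta\}}}:\av\beta=0\big\},
\]
where $\beta$ ranges over locally integrable functions that are periodic with respect to the given lattice.
\end{defn}

From (\ref{Phi}) we have $\D(\alpha+\alpha')\leq2\D(\alpha)+2\D(\alpha')$ and $\D(c\alpha)\leq\max\{1,c^2\}\D(\alpha)$. If $\av\alpha=0$, then $\D(\alpha)\leq\av{\Phi(\alpha)}$.

\begin{lemma}[Defect of a divergence]\label{lemma:div}
There is an absolute constant $C$ such that every smooth periodic $\chi:\re^d\to\re^d$ satisfies
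\[
\D(\dv\chi)\leq C\av{\Phi(|\nabla\chi|)}.
\]
\end{lemma}

\step{Proof}
Let $M:=\nabla\chi$. We minimize
\[
\av{\tfrac12|\nabla v|^2+|v|-M\cdot v}
\]
among periodic maps $v\in H^1_{loc}(\re^d;\re^{d\times d})$. This functional is convex, and it is coercive because $\av M=0$. A minimizer satisfies
\begin{equation}
-\dv\nabla v+\mu=M,
\label{EL}
\end{equation}
where $|\mu|\leq1$, and $\mu=v/|v|$ on $U:=\{v\neq0\}$. In particular $v\in H^2_{loc}$, so that $\nabla^2v=0$ almost everywhere outside $U$. There we have $\mu=M$, and hence $|M|\leq1$.

We test (\ref{EL}) with $v/\sqrt{|v|^2+\ep^2}$. This is the gradient of a convex function evaluated at $v$, so the second order term gives a nonnegative contribution. Letting $\ep\to0$ we find
\[
\av{\one_U}\leq\av{|M|\one_U}\leq\tfrac12\av{\one_U}+\av{|M|\one_{\{|M|>1/2\}}}.
\]
Therefore $\av{\one_U}+\av{|\mu|^2}\leq C\av{\Phi(|M|)}$.

Let $\mathcal R$ be the Fourier multiplier that takes a matrix field $X$ to the scalar function with zero mean and coefficients $k\cdot\widehat X(k)k/|k|^2$ for $k\neq0$. It is a contraction in $L^2$, and it satisfies
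\[
\mathcal R(\nabla\chi)=\dv\chi,\qquad\mathcal R(\dv\nabla v)=\sum_{i,j}\partial_i\partial_jv_{ij}.
\]
By (\ref{EL}), the function $\beta:=\mathcal R\mu$ coincides with $\dv\chi$ almost everywhere outside $U$. It has zero mean, and $\av{\Phi(\beta)}\leq\av{\beta^2}\leq\av{|\mu|^2}$.\qed

\section{The cell problem in high dimension}\label{sec:high}

Until the last paragraph of this section $\varphi$ is regular. We fix $0<s_0<S$ such that $\varphi$ vanishes on $[0,s_0]$ and is constant on $[S,+\infty)$.

\subsection{The energy in a single direction}

In a fixed direction, a perturbation pays for its whole increment, and it can gain only through the defect of the longitudinal part.

\begin{prop}\label{prop:line}
There exist a nondegenerate compact interval $I\subseteq(s_0,S)$ and positive constants $c$ and $C$, all depending only on $\varphi$ and $p$, with the following property. Let $u=Ax+\psi$ be a cell map, and let $\sigma\in\sn$ be such that $\lambda:=|A\sigma|>0$. Set
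\[
e:=A\sigma/\lambda,\qquad W_s:=\Delta_{s\sigma/\lambda}\psi,\qquad\alpha_s:=W_s\cdot e.
\]
Then
\begin{equation}
\lambda^{-p}\E_\sigma(u)\geq N+c\int_I\av{\Phi(|W_s|)}ds-C\sup_{s\geq s_0}\D(\alpha_s/s).
\label{line}
\end{equation}
\end{prop}

\step{Proof}
The change of variable $s=\lambda r$ gives
\begin{equation}
\lambda^{-p}\E_\sigma(u)-N=\int_0^{+\infty}\av{\varphi(|se+W_s|)-\varphi(s)}\frac{ds}{s^{1+p}}.
\label{excess}
\end{equation}
Choose $s_1$ and $\eta>0$ such that $\varphi'>0$ on $[s_1-3\eta,s_1+3\eta]$, and let $I:=[s_1-\eta,s_1+\eta]$. Then $s_1>3\eta$, so that $\max I\leq2\min I$. We split the integral in (\ref{excess}) into three ranges.

\step{Intermediate scales}
We claim that for all $s\in[s_0,2S]$, $W\in\re^m$ and $\beta\in\re$, setting $\alpha:=W\cdot e$, we have
\begin{equation}
\varphi(|se+W|)\geq\varphi(s)+\varphi'(s)\beta+c\,\one_I(s)\min\{|W|^2,1\}-C\Phi(\beta)-C\one_{\{\alpha\neq\beta\}}.
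\label{taylor}
\end{equation}
If $\beta\neq\alpha$, the right-hand side is nonpositive for $C$ large, because $|\beta|\leq1+\Phi(\beta)$.

Let $\beta=\alpha$, and set $\omega:=|W-\alpha e|$. The function $t\mapsto\varphi(|t|)$ has bounded first and second derivatives, and therefore
\[
\varphi(|se+W|)\geq\varphi(|s+\alpha|)\geq\varphi(s)+\varphi'(s)\alpha-C\Phi(\alpha).
\]
This settles the case $s\notin I$. It also settles the case $|\alpha|>\eta$, where $1\leq C\Phi(\alpha)$. If $s\in I$ and $|\alpha|\leq\eta$, the first inequality improves to
\[
\varphi\Big(\sqrt{(s+\alpha)^2+\omega^2}\Big)\geq\varphi(s+\alpha)+c\min\{\omega^2,1\}.
\]
Since $\min\{|W|^2,1\}\leq\min\{\omega^2,1\}+C\Phi(\alpha)$, the claim follows.

We apply (\ref{taylor}) with $W=W_s(x)$ and $\beta=\beta(x)$, where $\av\beta=0$. Taking means and minimizing in $\beta$, we obtain
\[
\av{\varphi(|se+W_s|)-\varphi(s)}\geq c\,\one_I(s)\av{\min\{|W_s|^2,1\}}-C\D(\alpha_s/s).
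\]

\step{Large scales}
If $s>2S$, then $\varphi(|se+W_s|)=\varphi(s)$ wherever $|\alpha_s|\leq s/2$. Hence
\[
\av{\varphi(|se+W_s|)-\varphi(s)}\geq-C\av{\one_{\{|\alpha_s/s|>1/2\}}}\geq-C\D(\alpha_s/s).
\]

\step{Small scales}
The contribution $T$ of $(0,s_0)$ to (\ref{excess}) is nonnegative, and we show that it controls the large values of $W_s$. Fix an integer $J$ such that $R:=\min I/J\leq s_0$. We apply (\ref{dyadic}) to $u/S$, in the variable $s$. Since $\varrho(t/S)\leq\varphi(t)/\varphi(S)$, we get
\[
\int_R^{2R}\av{(|se+W_s|-2S)_+}ds\leq CT.
\]
If $s\in I$, then $s/J\in[R,2R]$ and $s/J\leq S$, and $W_s$ is a sum of $J$ translates of $W_{s/J}$. It follows that
\[
\int_I\av{(|W_s|-3JS)_+}ds\leq CT.
\]

Finally, $\Phi(|W|)\leq C\min\{|W|^2,1\}+(|W|-3JS)_+$. Adding the three ranges we obtain (\ref{line}).\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $A\neq0$ be $\kappa$-balanced. Rescaling $x$, we can assume that $|A|^2=d$ and $\|A\|\leq\kappa$. Let $u=Ax+\psi$ be a cell map.

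From now on $\sigma$ is uniformly distributed on $\sn$, the vector $\xi$ is a standard Gaussian in $\re^d$, and $\ex$ denotes expectation. We write $\lambda=\lambda(\sigma):=|A\sigma|$, so that $0<\lambda\leq\kappa$ almost surely. Constants depend only on $\varphi$, $p$ and $\kappa$, and $d$ is large in terms of $\kappa$. Let us set
\[
Q(z):=\av{\Phi(|\Delta_z\psi|)},\qquad\G:=\ex\Big[\lambda^p\int_IQ(s\sigma/\lambda)\,ds\Big]<+\infty.
\]
We are going to prove that the last term in (\ref{line}), multiplied by $\lambda^p$, has expectation at most $Cd^{-1/4}\G$.

\step{Moments}
We need three elementary estimates. If $b\in\re^d$ and $M$ is a matrix with $d$ columns (square in the last formula), then
\begin{equation}
\ex(b\cdot\sigma)^4\leq\frac{3|b|^4}{d^2},\qquad
\ex|M\sigma|\geq\frac{|M|}{\sqrt{3d}},\qquad
\ex\Big(\sigma\cdot M\sigma-\frac{\operatorname{tr}M}{d}\Big)^4\leq\frac{60|M|^4}{d^4}.
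\label{moments}
\end{equation}
The first and the third follow from the Gaussian moments by writing $\xi=|\xi|\sigma$, with $|\xi|$ independent of $\sigma$. For the third one uses the traceless symmetric part of $M$. The second follows by H\"older's inequality from $\ex|M\sigma|^2=|M|^2/d$ and $\ex|M\sigma|^4\leq3|M|^4/d^2$.

We also need that
\begin{equation}
\ex\lambda^{-8}\leq C.
\label{negative}
\end{equation}
Indeed, $L:=|A\xi|^2/d$ has the law of $\sum b_i\xi_i^2$, with $\sum b_i=1$ and $0\leq b_i\leq\kappa^2/d\leq1/10$. By concavity of the logarithm,
\[
\ex e^{-tL}=\prod_i(1+2tb_i)^{-1/2}\leq(1+t/5)^{-5}.
\]
Hence $\ex L^{-4}=\frac16\int_0^{+\infty}t^3\,\ex e^{-tL}dt\leq C$. Independence and Jensen's inequality give $\ex\lambda^{-8}\leq\ex L^{-4}$.

\step{The quantity $\G$ controls all increments}
By (\ref{Phi}), the even function $Q$ satisfies
\[
Q(z+z')\leq2Q(z)+2Q(z'),\qquad Q(Jz)\leq J^2Q(z)\quad\text{for integers $J\geq1$.}
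\]
Given $0\leq\tau\leq|I|/2$, we write $\tau=(s+\tau)-s$ and average over $s$ in the left half of $I$. This gives $Q(\tau\sigma/\lambda)\leq C\int_IQ(s\sigma/\lambda)\,ds$. As $\lambda\leq\kappa$, the same bound holds for $Q(t\sigma)$ when $0\leq t\leq1$. Consequently
\begin{equation}
\ex\big[Q(t\sigma)\one_{\{\lambda\geq1/2\}}\big]\leq C\G\qquad\forall t\in[0,1].
\label{typical}
\end{equation}

To remove the restriction on $\lambda$, let $\sigma'$ be uniform among the unit vectors orthogonal to $\sigma$, and set $\sigma_\pm:=(\sigma\pm\sqrt3\sigma')/2$. Both $\sigma_\pm$ are uniform on $\sn$, and $\sigma=\sigma_++\sigma_-$. Moreover,
\[
\lambda(\sigma_\pm)^2\geq\tfrac34|A\sigma'|^2-|A^TA\sigma\cdot\sigma'|.
\]
Conditionally on $\sigma$, the variable $|A\sigma'|^2$ has mean at least $(d-\kappa^2)/(d-1)$, the variable $A^TA\sigma\cdot\sigma'$ has mean zero, and both have variance at most $C/d$. So for every $\sigma$ the event $\{\lambda(\sigma_+)\geq1/2,\ \lambda(\sigma_-)\geq1/2\}$ has conditional probability at least $1/2$. On this event we use $Q(t\sigma)\leq2Q(t\sigma_+)+2Q(t\sigma_-)$, and from (\ref{typical}) we deduce that $\ex Q(t\sigma)\leq C\G$ for $t\in[0,1]$.

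Splitting an increment of length $|t|$ into at most $1+|t|$ equal steps, we conclude that for every $t\in\re$ and $b\geq0$
\begin{equation}
\ex\av{\Phi(b|\Delta_{t\sigma}\psi|)}\leq C(\theta+\theta^2)\G,\qquad\text{where }\theta:=b(1+|t|).
\label{increments}
\end{equation}

\step{Smoothing}
Let us set
\[
\ep:=d^{-1/4},\qquad\bar\psi(x):=\ex\,\psi(x+\ep\xi),\qquad F:=\psi-\bar\psi.
\]
We claim that
\begin{equation}
\av{\Phi(|F|/\sqrt d)}+\av{\Phi(|\nabla\bar\psi|/d)}\leq C\ep\,\G.
\label{smoothing}
\end{equation}

By Jensen's inequality, the first term is at most $\ex\langle\Phi(|\Delta_{\ep\xi}\psi|/\sqrt d)\rangle$. We condition on $|\xi|$ and apply (\ref{increments}) with $\theta=(1+\ep|\xi|)/\sqrt d$, for which $\ex(\theta+\theta^2)\leq C\ep$.

For the second term, fix $\sigma$ and write $\xi=\gamma\sigma+\xi'$, where $\gamma$ is a standard normal variable independent of $\xi'\perp\sigma$. Gaussian integration by parts gives
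\[
\nabla\bar\psi(x)\sigma=\ep^{-1}\,\ex_{\gamma,\xi'}\big[\gamma\,\Delta_{\ep\gamma\sigma}\psi(x+\ep\xi')\big].
\]
We use the second estimate in (\ref{moments}), Jensen's inequality, and the identity $1/(\ep\sqrt d)=\ep$. We obtain
\[
\av{\Phi(|\nabla\bar\psi|/d)}\leq\ex_{\sigma,\gamma}\av{\Phi\big(\sqrt3\,\ep|\gamma|\,|\Delta_{\ep\gamma\sigma}\psi|\big)}.
\]
By (\ref{increments}) this is at most $C\ep\G$, and (\ref{smoothing}) is proved.

\step{The longitudinal part}
Let us set
\[
\chi:=A^T\bar\psi,\qquad Y_\sigma:=\sigma\cdot\nabla\chi\,\sigma-\frac{\dv\chi}{d}.
\]
Fix $\sigma$ and $s\geq s_0$, and let $r:=s/\lambda$. Denote by $\mathcal Mh(x)$ the average of $h$ over the segment $[x,x+r\sigma]$. Then
\[
\frac{\alpha_s}{s}=\frac{\Delta_{r\sigma}F\cdot A\sigma}{s\lambda}+\frac{\mathcal MY_\sigma}{\lambda^2}+\dv\Big(\frac{\mathcal M\chi}{\lambda^2d}\Big).
\]
The first two terms have zero mean, and Lemma~\ref{lemma:div} applies to the third. Since $\mathcal M$ does not increase the mean of a convex function, we find
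\[
\sup_{s\geq s_0}\D(\alpha_s/s)\leq\frac{C}{\lambda^4}\Big(\av{\Phi(F\cdot A\sigma)}+\av{\Phi(Y_\sigma)}+\av{\Phi(|\nabla\chi|/d)}\Big)=:Z(\sigma).
\]

For fixed $x$, by (\ref{moments}) we can write
\[
F\cdot A\sigma=X\,\frac{|F|}{\sqrt d},\qquad Y_\sigma=X'\,\frac{|\nabla\chi|}{d},\qquad\text{with }\ex X^4+\ex X'^4\leq C.
\]
Now we use the inequality $\Phi(Xt)\leq(1+X^2)\Phi(t)$, the Cauchy--Schwarz inequality with (\ref{negative}), and the bound $|\nabla\chi|\leq\kappa|\nabla\bar\psi|$. Together with (\ref{smoothing}), they yield
\[
\ex[\lambda^pZ]\leq C\av{\Phi(|F|/\sqrt d)}+C\av{\Phi(|\nabla\bar\psi|/d)}\leq Cd^{-1/4}\G.
\]

\step{Conclusion}
We multiply (\ref{line}) by $\lambda^p$ and integrate in $\sigma$. This gives
\[
\E(u)\geq f_0(A)+|\sn|\,\big(c-Cd^{-1/4}\big)\G.
\]
For $d$ large the coefficient of $\G$ is positive, and hence $f(A)=f_0(A)$. A minimizer has $\G=0$. By (\ref{increments}) this forces $Q=0$ almost everywhere, so that $\psi$ is almost everywhere constant. This proves statement~(1).

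Now let $\varphi$ be any admissible law. By truncation, a small dilation and mollification, we find regular laws $\widetilde\varphi\leq\varphi$ whose constant $N$ is arbitrarily close to that of $\varphi$. Since $f$ is monotone with respect to the law, statement~(2) follows from statement~(1) applied to $\widetilde\varphi$.\qed

\section{The cell problem for the threshold law}\label{sec:thr}

In this section we prove Theorem~\ref{thm:thr}. Here $N=1/p$, and we write $e(z):=Az/|Az|$ for almost every $z$.

\step{Statement (1)}
We have $\one_{\{|w|>1\}}\geq\varrho(w\cdot e)$ for every vector $w$ and every unit vector $e$. The lower bound therefore follows from (\ref{ramp}).

If $A=a\otimes\nu$ with $|a|=1$, the staircase $u(x)=\lfloor\nu\cdot x\rfloor a$ of \cite{AGMP} is a cell map with slope $A$. It satisfies $\av{\one_{\{|\Delta_zu|>1\}}}=\varrho(|Az|)$, and hence $\E(u)=C_pf_0(A)$.

\step{Statement (2)}
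Assume by contradiction that $\E(u_j)\to C_pf_0(A)$ for some cell maps $u_j$ with slope $A$. For $\ep\in(0,1)$ we set
\[
P_j(z):=\av{\one_{\{|\Delta_zu_j|>1\}}},\qquad
B_j(z):=\av{\one_{\{|\Delta_zu_j|>1,\ \Delta_zu_j\cdot e(z)<2-\ep\}}}.
\]
On the set that defines $B_j$, the threshold law exceeds $\varrho(\Delta_zu_j\cdot e(z))$ by at least $\ep$. Therefore (\ref{ramp}) implies that $B_j\to0$ in $L^1_{loc}(\re^d)$.

If $|w|\leq1$, $|w'|\leq1$ and $(w+w')\cdot e\geq2-\ep$, then $|w-e|\leq\sqrt{2\ep}$. It follows that
\[
P_j(z+z')\leq P_j(z)+P_j(z')+B_j(z+z')+\av{\one_{\{|\Delta_zu_j-e(z+z')|\leq\sqrt{2\ep}\}}}.
\]
Since $A$ has rank at least two, the level sets of $e$ are negligible. Hence the integral of the last term with respect to $z'$, with $z$ and $z'$ in a bounded set, tends to $0$ as $\ep\to0$, uniformly in $j$ and $z$. Every weak$^*$ limit point $P$ of $P_j$ in $L^\infty$ thus satisfies
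\[
P(z+z')\leq P(z)+P(z')\quad\text{for a.e. }(z,z'),\qquad\int\frac{P(z)}{|z|^{d+p}}\,dz<+\infty.
\]

Let $Y_1,\ldots,Y_J$ be independent and uniform in the unit ball, with arithmetic mean $\bar Y$. For $|z_0|\leq R$, subadditivity gives
\[
\ex P(z_0+\bar Y)\leq J\,\ex P\Big(\frac{z_0+Y_1}{J}\Big)\leq CJ^{d+1}\int_{|z|\leq(R+1)/J}P(z)\,dz\leq C_RJ^{1-p}.
\]
Integrating in $z_0$ and letting $J\to+\infty$, we see that $P=0$. Therefore $P_j\to0$ in $L^1_{loc}$.

Now consider the annulus $\{R<|z|<2R\}$. By (\ref{dyadic}) and (\ref{g}), the integral of $\av{(|\Delta_zu_j|-2)_+^p}$ over it is bounded. Since $p>1$ and $P_j\to0$, H\"older's inequality shows that the integral of $\av{(|\Delta_zu_j|-2)_+}$ tends to $0$. But $\av{|\Delta_zu_j|}\geq|Az|$. So the average of $|Az|$ over the annulus is at most $2$, which is false for $R$ large.

\step{Statement (3)}
Up to isometries and rescaling, $Ax=(x_1,\ldots,x_n,0,\ldots,0)$ with $n\leq4$. For $R$ large we consider the cell map
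\[
u(x):=R^{-1}\big(\lfloor Rx_1\rfloor,\ldots,\lfloor Rx_n\rfloor,0,\ldots,0\big).
\]
Integrating out the last $d-n$ variables turns the kernel $|z|^{-d-p}$ into $c_0k$, where $k(y):=|y|^{-n-p}$ on $\re^n$ and $c_0>0$. Let $\Pi(y):=\prod_i(1-|y_i|)_+$. An increment of $u$ with step $y/R$ equals $j/R$ with probability $\Pi(y-j)$. Since $\Pi$ is even and has integral one, we obtain
\[
\E(u)=c_0R^p\sum_{j\in\mathbb Z^n,\,|j|>R}(k*\Pi)(j)=c_0R^p\sum_{|j|>R}k(j)+O(R^{-2}).
\]

Let $k_R:=\min\{k,R^{-n-p}\}$. The midpoint rule gives $\sum_jk_R(j)=\int k_R+O(R^{-p-2})$. Indeed, the error is $O(R^{-n-p-1})$ on each of the $O(R^{n-1})$ unit cubes that meet the sphere $\{|y|=R\}$. It is $O(|j|^{-n-p-2})$ on the cubes outside the sphere, and zero on those inside. It follows that
\begin{equation}
\E(u)=f_0(A)-c_0\frac{V_n(R)}{R^n}+O(R^{-2}),
\label{lattice}
\end{equation}
where $V_n(R)$ is the number of points of $\mathbb Z^n$ in the closed ball of radius $R$, minus the volume of that ball.

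It is known that
\[
\limsup_{R\to+\infty}\frac{V_n(R)}{R^{n-2}}=+\infty\qquad\text{for }1\leq n\leq4.
\]
This is obvious for $n=1$. It is due to Hardy for $n=2$, and to Adhikari and P\'etermann \cite{AP} for $n=3$ and $n=4$ (see the survey \cite{IKKN}). Hence (\ref{lattice}) gives $\E(u)<f_0(A)$ for suitable values of $R$.\qed

\medskip
For $n\geq5$ one has $V_n(R)=O(R^{n-2})$, so the two error terms in (\ref{lattice}) have the same order. This is why the argument stops at rank four. It also indicates that exact equality for the threshold law in high dimension involves arithmetic questions that regular laws do not see.

\section{Gamma-convergence}\label{sec:gamma}

Let $\varphi$ be admissible. Since $\varphi$ is nondecreasing, for all $\theta,t\in[0,1]$ and $a,b,c\in\re^m$ we have
\begin{equation}
\varphi\big(|(1-\theta)(ta+(1-t)b)+\theta c|\big)\leq\varphi(|a|)+\one_{\{t<1\}}\varphi(|b|)+\varphi(|c|).
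\label{split}
\end{equation}
We also use repeatedly that
\begin{equation}
\int_{\re^d}\varphi\Big(\frac{L|z|}{\delta}\Big)\frac{\delta^p}{|z|^{d+p}}\,dz=N|\sn|L^p\qquad\forall L\geq0.
\label{lip}
\end{equation}

Homogeneity of $f$ follows by rescaling $x$. From (\ref{split}) with $t=1$ we deduce that
\[
f(A')\leq(1-\theta)^{-p}f(A)+\theta^{-p}f_0(A'-A)\qquad\forall\theta\in(0,1).
\]
Together with $f\leq f_0$, this shows that $f$ is continuous.

\subsection{Gamma-liminf}

\begin{lemma}[Affine limits]\label{lemma:affine}
Let $Q$ be a cube, let $\delta_j\to0^+$, and let $v_j\to Ax$ in $L^p(Q;\re^m)$. Then $\liminf_j\Lambda_{\delta_j}(v_j,Q)\geq f(A)|Q|$.
\end{lemma}

\step{Proof}
Projecting onto a large ball of $\re^m$, we can assume that $v_j$ is bounded. Fix $\theta\in(0,1)$ and $\zeta\in C^\infty_c(Q)$ with $0\leq\zeta\leq1$. We extend $\psi_j:=\zeta\,(v_j-Ax)$ periodically, and we set $w_j:=(1-\theta)(Ax+\psi_j)$. Then $w_j(\delta_jx)/\delta_j$ is a cell map with slope $(1-\theta)A$, and therefore
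\[
(1-\theta)^pf(A)|Q|\leq\int_Qdx\int_{\re^d}\varphi\Big(\frac{|w_j(y)-w_j(x)|}{\delta_j}\Big)\frac{\delta_j^p}{|y-x|^{d+p}}\,dy.
\]

Let $\rho$ be the distance of the support of $\zeta$ from $\partial Q$. Pairs with $|y-x|\geq\rho$ contribute $O(\delta_j^p)$. For the remaining pairs with $y\notin Q$, we have $\zeta(x)=0$ and $\psi_j(x)=\psi_j(y)=0$. When $y\in Q$ we have
\[
\frac{w_j(y)-w_j(x)}{1-\theta}=\zeta(x)\big(v_j(y)-v_j(x)\big)+(1-\zeta(x))A(y-x)+\big(\zeta(y)-\zeta(x)\big)\big(v_j(y)-Ay\big).
\]
We apply (\ref{split}) and (\ref{lip}), integrating the last term first in $x$. We obtain
\[
(1-\theta)^pf(A)|Q|\leq\Lambda_{\delta_j}(v_j,Q)+C|Q\cap\{\zeta<1\}|+C_{\theta,\zeta}\big(\|v_j-Ax\|_{L^p(Q)}^p+\delta_j^p\big),
\]
with $C$ independent of $\theta$ and $\zeta$. It remains to let $j\to+\infty$, then $\zeta\to1$ and $\theta\to0$.\qed

\medskip
Let $u_j\to u$ in $L^p(\re^d;\re^m)$ and $\delta_j\to0^+$. We can assume that $\Lambda_{\delta_j}(u_j,\re^d)$ has a finite limit. The law $\varphi$ dominates a positive multiple of a dilated threshold law. So the scalar liminf inequality \cite[Theorem~1.1]{AGMP}, applied to each component, shows that $u\in W^{1,p}$ if $p>1$, and $u\in BV$ if $p=1$.

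Let $\mu_j(E)$ be the integral in (\ref{defn:L}), for $u_j$ and $\delta_j$, over $E\times\re^d$. Up to subsequences, $\mu_j$ converges weakly$^*$ to a finite measure $\mu$, and it is enough to prove that $\mu(\re^d)\geq\Lambda_0(u)$.

\step{Absolutely continuous part}
At almost every $x_0$, the map $u$ is differentiable in the $L^p$ sense and $\mu$ has a finite density. Let $Q_r$ be the cube with center $x_0$ and side $r$. The maps $(u_j(x_0+rx)-u(x_0))/r$, with parameter $\delta_j/r$, have energy $r^{-d}\Lambda_{\delta_j}(u_j,Q_r)$ in the unit cube centered at the origin. The limsup of this quantity as $j\to+\infty$ is at most $r^{-d}\mu(\overline{Q_r})$. A diagonal argument and Lemma~\ref{lemma:affine} give
\[
\frac{d\mu}{dx}(x_0)\geq f(\nabla u(x_0)).
\]
This concludes the case $p>1$.

\step{Singular part}
Let $p=1$. By \cite[Theorem~1]{BN1} there exists $k>0$ such that, on every ball $B$, the scalar functionals Gamma-converge in $L^1(B)$ to $k|Dv|(B)$.

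Let $a$ and $\nu$ be unit vectors, and let $v_\delta$ be a scalar recovery family for $\nu\cdot x$ in $B$. We apply Lemma~\ref{lemma:affine} to $v_\delta a$ on finitely many disjoint cubes that almost fill $B$. This gives $f(a\otimes\nu)\leq k$.

On the other hand, the scalar liminf inequality for $u_j\cdot e$ on balls shows that $\mu\geq k|D(u\cdot e)|$ for every unit vector $e$. By Alberti's theorem \cite{Alb}, at $|D^su|$-almost every point the matrix $dD^su/d|D^su|$ has the form $a\otimes\nu$ with $|a|=|\nu|=1$. Letting $e$ range over a countable dense set, we obtain
\[
\frac{d\mu}{d|D^su|}\geq k\geq f\Big(\frac{dD^su}{d|D^su|}\Big).
\]
Since $D^su$ and the Lebesgue measure are mutually singular, the liminf inequality follows.\qed

\subsection{Gamma-limsup}

Continuous piecewise affine maps with compact support are dense in energy for $\Lambda_0$. For $p>1$ this follows from their density in $W^{1,p}$. For $p=1$ it follows from their density in $BV$ with respect to strict convergence, and from Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP}.

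So let $u$ have gradient $A_i$ on finitely many disjoint open simplices $T_i$, and vanish outside their closures. Fix $\theta\in(0,1)$, and set $A_i':=A_i/(1-\theta)$. Choose cell maps $U_i=A_i'x+\psi_i$ with $\E(U_i)\leq f(A_i')+\theta$, and functions $\zeta_i\in C_c^\infty(T_i)$ with $0\leq\zeta_i\leq1$. The maps
\[
u_\delta(x):=u(x)+(1-\theta)\,\delta\sum_i\zeta_i(x)\psi_i(x/\delta)
\]
converge to $u$ in $L^p$.

\step{Pairs in the same simplex}
If $x$ and $y$ belong to $T_i$, then $(u_\delta(y)-u_\delta(x))/\delta$ has the form considered in (\ref{split}), with
\[
t=\zeta_i(x),\qquad a=U_i(y/\delta)-U_i(x/\delta),\qquad b=A_i'(y-x)/\delta,\qquad|c|\leq C_{\theta,\zeta}|y-x|.
\]
The term with $a$ contributes at most $|T_i|\E(U_i)+o(1)$, by periodic averaging. By (\ref{lip}), the term with $b$ contributes at most $C|A_i'|^p|T_i\cap\{\zeta_i<1\}|$, and the term with $c$ contributes $O(\delta^p)$.

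\step{Remaining pairs}
Let $\rho$ be smaller than the distance of the support of each $\zeta_i$ from $\partial T_i$. Pairs with both points outside the simplices contribute nothing. The other pairs with $|y-x|\geq\rho$ contribute $O(\delta^p)$.

In all the pairs that are left, both points lie within distance $\rho$ of some $\partial T_i$, and $u_\delta=u$ at both of them. Since $u$ is Lipschitz, by (\ref{lip}) these pairs contribute $O(\rho)$.

We let $\delta\to0$, then $\rho\to0$, $\zeta_i\to1$ and $\theta\to0$. This shows that the Gamma-limsup at $u$ is at most $\sum_i|T_i|f(A_i)=\Lambda_0(u)$, and completes the proof of Theorem~\ref{thm:gamma}.\qed

\begin{thebibliography}{99}

\bibitem{AP} S.~D.~Adhikari, Y.-F.~S.~P\'etermann. Lattice points in ellipsoids. \emph{Acta Arith.} \textbf{59} (1991).

\bibitem{Alb} G.~Alberti. Rank one property for derivatives of functions with bounded variation. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{123} (1993).

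\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{AGMP} C.~Antonucci, M.~Gobbino, M.~Migliorini, N.~Picenni. Optimal constants for a non-local approximation of Sobolev norms and total variation. \emph{Anal. PDE} \textbf{13} (2020). arXiv:1708.01231.

\bibitem{AGP} C.~Antonucci, M.~Gobbino, N.~Picenni. On the gap between Gamma-limit and pointwise limit for a non-local approximation of the total variation. \emph{Anal. PDE} \textbf{13} (2020). arXiv:1712.04413.

\bibitem{BBN} J.~Bourgain, H.~Brezis, H.-M.~Nguyen. A new estimate for the topological degree. \emph{C. R. Math. Acad. Sci. Paris} \textbf{340} (2005).

\bibitem{BN1} H.~Brezis, H.-M.~Nguyen. Non-local functionals related to the total variation and connections with image processing. \emph{Ann. PDE} \textbf{4} (2018). arXiv:1608.08204.

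\bibitem{BN2} H.~Brezis, H.-M.~Nguyen. Non-local, non-convex functionals converging to Sobolev norms. \emph{Nonlinear Anal.} \textbf{191} (2020).

\bibitem{DYYZ} F.~Dai, D.~Yang, W.~Yuan, Y.~Zhao. Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets. arXiv:2610.04259.

\bibitem{FM} I.~Fonseca, S.~M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} \textbf{23} (1992).

\bibitem{GP} M.~Gobbino, N.~Picenni. Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms. arXiv:2311.05560.

\bibitem{IKKN} A.~Ivi\'c, E.~Kr\"atzel, M.~K\"uhleitner, W.~G.~Nowak. Lattice points in large regions and related arithmetic functions: recent developments in a very classic topic. In \emph{Elementare und analytische Zahlentheorie}, Steiner, 2006.

\bibitem{LYYYZ} X.~Lin, D.~Yang, S.~Yang, W.~Yuan, Y.~Zhang. Gamma-convergence of weak-type nonlocal functionals. arXiv:2610.07001.

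\bibitem{Ng} H.-M.~Nguyen. $\Gamma$-convergence, Sobolev norms, and BV functions. \emph{Duke Math. J.} \textbf{157} (2011).

\bibitem{OSS} Y.~Ouyang, D.~Spector, C.~B.~Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform. Preprint, 2026.

\bibitem{Pic} N.~Picenni. Lower bounds and Poincar\'e inequality for the Brezis--Seeger--Van Schaftingen--Yung functionals. arXiv:2610.05929.

\end{thebibliography}

\end{document}
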